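\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\eps{\varepsilon}
\newcommand\dtv{d_{\mathrm{TV}}}

\title{A local limit theorem for the number of quadratic residues in a short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the number of quadratic residues modulo a prime $p$ in a random interval of length~$H$. Davenport and Erd\H{o}s proved in 1952 that $X$ is asymptotically normal if $H\to\infty$ and $H=p^{o(1)}$. Weil's bound gives the individual probabilities $\Prb(X=z)$ directly, but only for $H=O(\log p)$. We prove a local limit theorem for $X$, for all primes, whenever $\log H=o((\log p)^{1/12})$, and show that $X$ is close to binomial in total variation whenever $\log H=o((\log p)^{1/5})$. We also show that the partial sums of the Legendre symbol are equidistributed modulo $m$ for $\log m=o((\log p)^{1/12})$, extending the range $m=o((\log p)^{1/4})$ of Lamzouri and Zaharescu.
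\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and let $2\le H<p$. Choose a residue $x$ modulo $p$ uniformly at random, and let $X$ be the number of nonzero quadratic residues among $x+1,\dots,x+H$. Unless this interval contains a multiple of~$p$, we have
\[
 2X-H=\sum_{j=1}^H\Big(\frac{x+j}{p}\Big).
\]
The natural model for $X$ is $B\sim\Bin(H,1/2)$. A classical theorem of Davenport and Erd\H{o}s~\cite{DE} says that $X$ obeys the same central limit theorem as $B$, provided that both $H$ and
\[
 \kappa:=\frac{\log p}{\log H}
\]
tend to infinity. We consider the local form of this statement: how many of the intervals contain \emph{exactly} $z$ quadratic residues?

If $H\le(\frac12-\eps)\log_2p$, then Weil's bound shows that all $2^H$ patterns of residues and nonresidues are about equally common (see~\cite{Per}), which answers the question. Once $H$ is much larger than $\log_2p$, almost all patterns are missing. Our main result shows that the point probabilities remain binomial far beyond this threshold.

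\begin{theorem}\label{thm:llt}
There is an absolute constant $c>0$ such that, if $\log H\le c(\log p)^{1/12}$, then for all $0\le z\le H$,
\[
 \sqrt H\,\bigg|\Prb(X=z)-2^{-H}\binom Hz\bigg|=O\bigg(\frac{(\log H)^3}{(\log p)^{1/4}}\bigg).
\]
\end{theorem}

For example, if $H\to\infty$ through even values and $\log H=o((\log p)^{1/12})$, then the character sum above vanishes for $(1+o(1))p\sqrt{2/(\pi H)}$ values of~$x$. This range contains every fixed power of $\log p$.

Longer intervals can be handled if we measure the error in total variation, or if we group nearby values of $z$ together.

\begin{theorem}\label{thm:wide}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dtv(X,B)=O\big((\log H)^{5/4}(\log p)^{-1/4}\big)$.
\item Let $I$ consist of $a$ consecutive integers, where $1\le a\le\sqrt H$, and set $\Lambda=\log(3\kappa\sqrt H/a)$. If $\Lambda^{11}\le c\kappa$, then
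\[
 \big|\Prb(X\in I)-\Prb(B\in I)\big|=O\bigg(\frac a{\sqrt H}\cdot\frac{\Lambda^{11/4}}{\kappa^{1/4}}\bigg).
\]
\end{enumerate}
\end{theorem}

Part (ii) applies throughout the range of Davenport and Erd\H{o}s. There the method of moments finds the probability of a central interval $I$ when $a$ is much larger than $\sqrt{H/\kappa}$, while (ii) allows $a=\sqrt H\exp(-o(\kappa^{1/11}))$.

The same argument applies to long partial sums. Given a nonconstant squarefree polynomial $f\in\F_p[x]$, write $W(x)=\sum_{j=1}^x\big(\frac{f(j)}p\big)$. Lamzouri and Zaharescu~\cite{LZ} showed that $W(1),\dots,W(p)$ are equidistributed modulo $m$ when $m=o((\log p)^{1/4})$. We can take $m$ exponentially large in a power of $\log p$.

\begin{theorem}\label{thm:mod}
Let $m\ge2$ and $L=\log(m\log p)$. If $L\le c(\log p)^{1/12}$, then for every integer $z$,
\[
 \#\{1\le x\le p: W(x)\equiv z\bmod m\}=\frac pm\bigg(1+O\bigg(\frac{L^3}{(\log p)^{1/4}}\bigg)\bigg).
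\]
Here $c>0$ and the implied constant depend only on $\deg f$.
\end{theorem}

We remark that Theorem~\ref{thm:llt} does not follow from correlation bounds alone. Let $(\xi_1,\dots,\xi_H)$ be uniform among the $0$--$1$ vectors whose sum is divisible by~3. For every $J\subseteq[H]$, the probability that $\xi_j=1$ for all $j\in J$ is $2^{-|J|}+O(2^{-H})$. For $H\ge\log_2p$ this error is smaller than the one Weil's bound gives for quadratic residues, and yet the sum misses two thirds of the possible values. The extra property that we use is stationarity: $x+1$ has the same distribution as~$x$. Theorems~\ref{thm:llt} and~\ref{thm:wide} come from the following general statement.

\begin{theorem}\label{thm:general}
Fix $\delta>0$. Let $\rho\in[\delta,1-\delta]$, let $H\ge2$, and let $k\ge2$ be even. Suppose that $(\xi_j)_{j\ge1}$ is a stationary $\{0,1\}$-valued sequence with
\begin{equation}\label{eq:hyp}
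 \big|\Prb(\xi_j=1\text{ for all }j\in J)-\rho^{|J|}\big|\le(16H)^{-k}
\end{equation}
for all $J\subseteq[2H]$ with $|J|\le k$. Let $X=\xi_1+\dots+\xi_H$ and $B\sim\Bin(H,\rho)$. Then the following hold, with $c>0$ and the implied constants depending only on~$\delta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dtv(X,B)=O(k^{-1/4}\log H)$.
\item Let $I$ consist of $a$ consecutive integers, where $1\le a\le\sqrt H$, and set $\Lambda=\log(2k\sqrt H/a)$. If $\Lambda^{11}\le ck$, then
\[
 \big|\Prb(X\in I)-\Prb(B\in I)\big|=O\big(aH^{-1/2}\Lambda^{11/4}k^{-1/4}\big).
\]
\end{enumerate}
\end{theorem}

Thus, for a stationary sequence, approximate independence of polylogarithmic order forces a local limit theorem. In Section~\ref{sec:char} we check \eqref{eq:hyp} for higher power residues and for polynomial arguments as well.

\subsection{Discussion}

The theorem of Davenport and Erd\H{o}s has been extended to sums along curves by Mak and Zaharescu~\cite{MZ}, to complex characters by Lamzouri~\cite{Lam}, and to general trace functions by Perret-Gentil~\cite{PG1}. These results are proved by the method of moments and concern distribution functions. For instance, the error term in~\cite{Lam} is of order $H^{-1/4}+\kappa^{-1/2}$, which is too large to detect a single value. Harper~\cite{Har} showed that the central limit theorem itself can fail when $H=p/(\log p)^A$. We know of no earlier asymptotic formula for $\Prb(X=z)$ with $H/\log p\to\infty$.

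The closest predecessor of our argument is the paper of Lamzouri and Zaharescu~\cite{LZ}, later generalised by Perret-Gentil~\cite{PG2}. They average over short shifts of $x$ and compare the resulting increments with a random walk. Shifts also underlie the sliding sum method of~\cite{FKMRRS}. We use the same averaging, but our walks are far too long for their paths to be equidistributed, and each one is used to control only a single scale.

Passing from a weak limit theorem to a local one through a sequence of scales is a technique due to Bollob\'as, Fill and Riordan~\cite{BFR}, for Quicksort, and to Balister, Powierski, Scott and Tan~\cite{BPST}, for induced subgraphs of a random graph. As in~\cite{BPST}, each of our steps combines a concentration estimate for an empirical distribution of increments with an upper bound on the probabilities of intervals. We separate the scales by a Littlewood--Paley decomposition. Bounds on the $L^1$ norms of such pieces have recently been used in a similar way to prove absolute continuity of fractal measures~\cite{ARW,JS}.

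Without stationarity, the failure of $k$-wise independence to control a sum modulo $m$ is studied in~\cite{BHLV}. With stationarity and fixed~$k$, even the central limit theorem can fail~\cite{BP}.

Finally, our results stop short of point probabilities in the full range $H=p^{o(1)}$. It would be interesting to know whether the local limit theorem holds there, and to find the least $k=k(H)$ for which \eqref{eq:hyp} and stationarity imply it. We do not claim that the exponents $1/12$ and $1/5$ are best possible.

\section{The central limit estimate}\label{sec:clt}

We first record what the method of moments gives, in a form that can be applied at every scale. Let $k$ be even, and let $\zeta^*=(\zeta_1^*,\dots,\zeta_n^*)$ have independent entries of mean zero in $[-1,1]$. Say that a random vector $\zeta\in[-1,1]^n$ is \emph{$k$-close} to $\zeta^*$ if
\[
 \big|\E[\zeta_{t_1}\cdots\zeta_{t_j}]-\E[\zeta^*_{t_1}\cdots\zeta^*_{t_j}]\big|\le(8n)^{-k}
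\]
for all $j\le k$ and all $t_1,\dots,t_j\in[n]$, not necessarily distinct. We write $|v|$ for the Euclidean norm of $v\in\R^n$.

\begin{lemma}\label{lem:moments}
Let $\zeta$ be $k$-close to $\zeta^*$, and let $v\in\R^n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For even $j$ with $2\le j\le k$, we have $\E(v\cdot\zeta)^j\le2(4j)^{j/2}|v|^j$.
\item If $|v|^2\le k/100$, then $|\E e^{iv\cdot\zeta}-\E e^{iv\cdot\zeta^*}|\le3e^{-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sum_t|v_t|\le\sqrt n|v|$, expanding the powers gives
\[
 \big|\E(v\cdot\zeta)^j-\E(v\cdot\zeta^*)^j\big|\le8^{-k}|v|^j\qquad(j\le k).
\]
For even $j$, symmetrisation and Khintchine's inequality give $\E(v\cdot\zeta^*)^j\le2^j(j-1)!!\,|v|^j$. This proves~(a). For~(b), the Taylor polynomial of $e^{iy}$ of degree $k-1$ has error at most $y^k/k!$. Hence the difference in question is at most
\[
 8^{-k}\sum_{j\le k}\frac{|v|^j}{j!}+\frac{2\,\E(v\cdot\zeta^*)^k}{k!}
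 \le8^{-k}e^{|v|}+2\bigg(\frac{4e|v|^2}{k}\bigg)^{k/2}\le3e^{-k}.\qedhere
\]
\end{proof}

We now introduce the kernels that separate the scales. A \emph{scale} is a number $b\in\{1,2,4,\dots\}$, and a \emph{$b$-block} is a set of $b$ consecutive integers. For $F\colon\Z\to\R$ we write $F(I)=\sum_{z\in I}F(z)$, and $\|F\|_r$ for the $\ell^r$ norm. Norms of random variables are written $\|\cdot\|_{L^q}$.

Fix a smooth even function $\omega\colon\R\to[0,1]$ that equals 1 on $[-\pi,\pi]$ and vanishes outside $(-2\pi,2\pi)$. For $u\in\Z$, set
\[
 \phi_b(u)=\frac1{2\pi}\int_{-\pi}^{\pi}\omega(b\theta)e^{iu\theta}\,d\theta,\qquad
 \psi_b=\phi_b-\phi_{2b},\qquad w_b(u)=(1+|u|/b)^{-3}.
\]
Then $\phi_1$ is the point mass at~0. The Fourier transform $\widehat\psi_b(\theta)=\omega(b\theta)-\omega(2b\theta)$, $\theta\in[-\pi,\pi]$, is bounded by 1 and vanishes unless $\pi/(2b)\le|\theta|\le2\pi/b$. For scales $b_0\le b_1$ we have
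\begin{equation}\label{eq:telescope}
 \phi_{b_0}=\phi_{b_1}+\sum_{b_0\le b<b_1}\psi_b,
\end{equation}
where the sum is over scales. Both $\phi_b$ and $\psi_b$ are $O(w_b/b)$ by Lemma~\ref{lem:kernels}, and we use this freely.

\begin{corollary}\label{cor:clt}
In the setting of Theorem~\ref{thm:general}, let $\mu(z)=\Prb(X=z)$ and $\beta(z)=\Prb(B=z)$. If $b$ is a scale with $kb^2\ge4000H$, then
\[
 \|\phi_b*(\mu-\beta)\|_\infty\le6e^{-k}/b\le e^{-k}\sqrt{k/H}.
\]
\end{corollary}
\begin{proof}
Let $\xi_1^*,\xi_2^*,\dots$ be independent Bernoulli variables of mean~$\rho$. A product of at most $k$ factors $\xi_j-\rho$ expands into at most $2^k$ monomials, with coefficients in $[-1,1]$. As $\xi_j^2=\xi_j$, condition \eqref{eq:hyp} shows that $(\xi_j-\rho)_{j\le H}$ is $k$-close to $(\xi_j^*-\rho)_{j\le H}$. If $|\theta|\le2\pi/b$ then $H\theta^2\le k/100$, so $|\E e^{i\theta X}-\E e^{i\theta B}|\le3e^{-k}$ by Lemma~\ref{lem:moments}(b). The result follows by Fourier inversion.
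\end{proof}

\section{The local limit theorem}\label{sec:llt}

By Corollary~\ref{cor:clt} and \eqref{eq:telescope}, it remains to show that $\psi_b*\mu$ is small at the finer scales. To do this we slide the interval through $T=Kb^2$ positions, with $K$ large. By stationarity, $\mu$ is the expectation of the occupation measure of the resulting path. The path has range about $\sqrt K\,b$, and we shall see that its occupation measure is almost flat at scale~$b$. This is a property of the increments alone, so it holds however the increments are correlated with the starting point.

The following setting, used in Sections~\ref{sec:conc} and~\ref{sec:smooth}, also covers Theorem~\ref{thm:mod}. Let $k$ be even, and let $X_0,\dots,X_n$ be integer-valued random variables such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} the increments $\zeta_t=X_t-X_{t-1}$ lie in $\{-1,0,1\}$, and $\zeta$ is $k$-close to a vector $\zeta^*$ of i.i.d.\ symmetric $\{-1,0,1\}$-valued variables of variance $\sigma^2>0$;
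\item\label{S2} $\dtv(X_t,X_0)\le e^{-k}$ for all $t\le n$.
\end{enumerate}
Implied constants may depend on a lower bound for~$\sigma^2$. Write $Y_t=X_t-X_0$ and $Y_t^*=\zeta_1^*+\dots+\zeta_t^*$. Given a scale $b$ and a positive integer $K$ with $T:=Kb^2\le n$, define
\[
 Z(u)=\frac1T\sum_{t=0}^{T-1}\psi_b(u-Y_t),\qquad Z^*(u)=\frac1T\sum_{t=0}^{T-1}\psi_b(u-Y_t^*).
\]

\subsection{Concentration of the occupation measure}\label{sec:conc}

We start with the true random walk. Its occupation measure has density of order $K^{-1/2}/b$, and the next lemma says that the component at scale $b$ is smaller by a factor~$K^{1/4}$. This order of fluctuation goes back to Dobrushin~\cite{Dob}; we need the dependence on $b$ and on the order of the moment.

\begin{lemma}\label{lem:model}
If $2\le q\le K$ are integers, then $\|Z^*(u)\|_{L^q}=O(q^{3/4}K^{-3/4}/b)$ for all $u\in\Z$.
\end{lemma}
\begin{proof}
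Put $U_t=u-Y_t^*$, and let $\Psi_b$ be the function from Lemma~\ref{lem:kernels}, whose second difference is~$\psi_b$. The variables
\[
 d_t=\Psi_b(U_{t+1})-\Psi_b(U_t)-\tfrac12\sigma^2\psi_b(U_t)
\]
are martingale differences, and $|d_t|\le C_1w_b(U_t)$ for a constant~$C_1$. With $M=\sum_{t<T}d_t$, we have
\begin{equation}\label{eq:ito}
 \tfrac12\sigma^2TZ^*(u)=\Psi_b(U_T)-\Psi_b(U_0)-M=-M+O(b).
\end{equation}
Let $V=C_1^2\sum_{t<T}w_b(U_t)^2$. Applying Hoeffding's lemma conditionally at each step gives $\E e^{2\lambda M-2\lambda^2V}\le1$ for all real~$\lambda$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
 \E e^{\lambda M}\le\big(\E e^{2\lambda^2V}\big)^{1/2}.
\end{equation}

We bound the right-hand side by the argument of Khas'minskii~\cite{Kha}. Let $S=\lceil T/q\rceil\le2T/q$. The walk satisfies $\max_y\Prb(Y_t^*=y)=O((t+1)^{-1/2})$, and $\sum_yw_b(y)^2=O(b)$. Hence $\sum_{t<S}\E\,w_b(U_t)^2=O(b\sqrt S)$ for every starting point~$u$. Choose $\lambda=c_1(b\sqrt S)^{-1/2}$, with $c_1>0$ so small that $g=4\lambda^2C_1^2w_b^2$ satisfies
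\[
 \sum_{t<S}\E\,g(U_t)\le\tfrac12
\]
for every starting point. The term $t=0$ shows that $g\le\frac12$, so $e^{g/2}\le1+g$. By the Markov property,
\[
 \E\prod_{t<S}\big(1+g(U_t)\big)=\sum_{j\ge0}\ \sum_{t_1<\dots<t_j<S}\E\big[g(U_{t_1})\cdots g(U_{t_j})\big]\le\sum_{j\ge0}2^{-j}=2.
\]
Applying this on $q$ consecutive time intervals of length $S$ gives $\E e^{2\lambda^2V}\le2^q$. Using \eqref{eq:cs} for $\pm\lambda$, we obtain $\E e^{\lambda|M|}\le2^{1+q/2}$. Since $y^q\le q^qe^y$ for $y\ge0$, it follows that
\[
 \|M\|_{L^q}=O(q/\lambda)=O\big(bK^{1/4}q^{3/4}\big).
\]
Now substitute this into \eqref{eq:ito} and divide by $T=Kb^2$.
\end{proof}

Because $\psi_b$ contains only frequencies of size $O(1/b)$, this bound transfers to the actual increments even when $T$ is much larger than~$k$.

\begin{lemma}[Concentration]\label{lem:conc}
Let $q$ be even, with $2\le q\le K$ and $4000q^2K\le k$. Then for every $b$-block $J$,
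\[
 \Big\|\max_{u\in J}|Z(u)|\Big\|_{L^q}=O\big(q^{3/4}K^{-3/4}/b\big).
\]
\end{lemma}
\begin{proof}
We have
\[
 Z(u)=\frac1T\sum_{t<T}\frac1{2\pi}\int_{-\pi}^{\pi}\widehat\psi_b(\theta)e^{i\theta u}e^{-i\theta Y_t}\,d\theta.
\]
Thus $Z(u)^q$ is an integral of the functions $\exp(-i\sum_{j=1}^q\theta_jY_{t_j})$, with $|\theta_j|\le2\pi/b$ and $t_j<T$, against a deterministic complex measure of total variation at most $(2/b)^q$. Each of these functions has the form $e^{iv\cdot\zeta}$, where
\[
 |v|^2\le T(2\pi q/b)^2=4\pi^2q^2K\le k/100.
\]
Lemma~\ref{lem:moments}(b) now gives $\E Z(u)^q\le\E Z^*(u)^q+3e^{-k}(2/b)^q$. As $e^{-k/q}\le e^{-K}$, Lemma~\ref{lem:model} yields $\|Z(u)\|_{L^q}=O(q^{3/4}K^{-3/4}/b)$ for every~$u$.

If $b=1$ we are done. Otherwise $\psi_b=\phi_{b/2}*\psi_b$, and so $Z=\phi_{b/2}*Z$. Fixing $u_0\in J$, we get
\[
 \max_{u\in J}|Z(u)|=O\Big(b^{-1}\sum_yw_b(u_0-y)|Z(y)|\Big),
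\]
and the lemma follows from Minkowski's inequality.
\end{proof}

\subsection{Smoothing}\label{sec:smooth}

Let $m=0$ or $m\ge2$, where congruence modulo 0 means equality, and define
\[
 \mu(z)=\Prb(X_0\equiv z\bmod m)\qquad(z\in\Z).
\]
The next lemma is the main step. It turns an upper bound on the average of $\mu$ over $b$-blocks into a much smaller bound on the oscillation of $\mu$ at scale~$b$.

\begin{lemma}[Smoothing Lemma]\label{lem:smooth}
Let $q\ge\max\{2,\log k\}$ be even, and suppose that $K:=\lfloor k/(4000q^2)\rfloor\ge q$. Let $b$ be a scale with $Kb^2\le n$, and with $b\le m$ if $m\ne0$. Suppose that $D\ge e^{-q}/b$ and that $\mu(J)\le Db$ for every $b$-block~$J$. Then
\[
 \|\psi_b*\mu\|_\infty=O\big(q^{7/4}k^{-1/4}D\big).
\]
\end{lemma}
\begin{proof}
All congruences are modulo~$m$. Fix $z$, and note that $(\psi_b*\mu)(z)=\E F(X_0)$, where $F(y)=\sum_{u\equiv z-y}\psi_b(u)$. Since $m=0$ or $m\ge b$, we have
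\begin{equation}\label{eq:class}
 \sum_{u\equiv y}|\psi_b(u)|=O(1/b)\qquad\text{for all }y.
\end{equation}
By \ref{S2}, replacing $X_0$ by $X_t$ therefore changes $\E F(X_0)$ by $O(e^{-k}/b)$. Also $F(X_t)=\sum_{u\equiv z-X_0}\psi_b(u-Y_t)$. Averaging over $t<T$ gives
\begin{equation}\label{eq:slide}
 (\psi_b*\mu)(z)=\E\sum_{u\equiv z-X_0}Z(u)+O(e^{q-k}D).
\end{equation}
We split the sum at $|u|=R$, where $R=40\sqrt{qT}$.

The range $|u|\le R$ is covered by $O(\sqrt{qK})$ $b$-blocks. Each such block $J$ contains at most one $u\equiv z-X_0$, and it contains one with probability $\mu(z-J)\le Db$. By H\"older's inequality and Lemma~\ref{lem:conc}, its contribution to \eqref{eq:slide} is at most
\[
 \Big\|\max_{u\in J}|Z(u)|\Big\|_{L^q}(Db)^{1-1/q}=O\big(q^{3/4}K^{-3/4}D\big),
\]
where we used $(Db)^{-1/q}\le e$. In total, this range contributes $O(q^{5/4}K^{-1/4}D)$.

For $|u|>R$, we treat each $t$ in the definition of $Z$ separately. If $|Y_t|\le R/2$ then $|u-Y_t|\ge|u|/2$, so this event contributes
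\[
 O\Big(b^{-1}\sum_{|u|>R}w_b(u)\mu(z-u)\Big)=O(Db^2/R^2)=O(D/K),
\]
as we see by splitting the sum into $b$-blocks. On the other hand, Lemma~\ref{lem:moments}(a) with $j=2q$ gives
\[
 \Prb(|Y_t|>R/2)\le\frac{2(8qT)^q}{(400qT)^q}\le e^{-2q}.
\]
By \eqref{eq:class}, this event contributes $O(e^{-2q}/b)=O(e^{-q}D)=O(D/k)$. Since $K=\Theta(k/q^2)$ and $q\le k/2$, all of the contributions are $O(q^{7/4}k^{-1/4}D)$.
\end{proof}

For total variation there is no need to control rare events, and second moments of $Z$ suffice.

\begin{lemma}\label{lem:l1}
Let $m=0$, $k\ge4000$ and $K=\lfloor k/4000\rfloor$. If $Kb^2\le n$, then $\|\psi_b*\mu\|_1=O(k^{-1/4})$.
\end{lemma}
\begin{proof}
The average over $t<T$ of $\E\psi_b(z-X_t)$ is $\E Z(z-X_0)$. Summing over $z$ and using \ref{S2}, we get $\|\psi_b*\mu\|_1\le\E\|Z\|_1+O(e^{-k})$.

Let $r(\theta)=1-\sigma^2(1-\cos\theta)$ be the characteristic function of~$\zeta_1^*$. On the support of $\widehat\psi_b$ we have $1-r(\theta)=\Omega(b^{-2})$, so summing geometric series gives $\sum_{s,t<T}r(\theta)^{|s-t|}=O(Tb^2)$. On this support we also have $T\theta^2\le k/100$. By Parseval's identity and Lemma~\ref{lem:moments}(b),
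\[
 \E\|Z\|_2^2=\frac1{2\pi}\int_{-\pi}^\pi|\widehat\psi_b(\theta)|^2\,\frac1{T^2}\sum_{s,t<T}\E e^{i\theta(Y_s-Y_t)}\,d\theta
 =O\bigg(\frac{K^{-1}+e^{-k}}b\bigg)=O\bigg(\frac1{bK}\bigg).
\]

Now let $R=\sqrt T+2\max_{t<T}|Y_t|$. Each $Y_t$ is a sum of increments over dyadic time intervals of distinct lengths. There are at most $T2^{-j}$ such intervals of length $2^j$, and each increment has $L^4$ norm $O(2^{j/2})$ by Lemma~\ref{lem:moments}(a). Hence
\[
 \E R\le\sqrt T+O\Big(\sum_{2^j\le T}(T2^{-j})^{1/4}2^{j/2}\Big)=O(\sqrt T).
\]
The terms with $|u|>R$ contribute $O(b^2/R^2)=O(1/K)$ to $\|Z\|_1$, and the others contribute $O(\sqrt R\,\|Z\|_2)$. By Cauchy--Schwarz,
\[
 \E\|Z\|_1=O\big(T^{1/4}(bK)^{-1/2}+K^{-1}\big)=O(K^{-1/4}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We now add up the contributions of the different scales. The Smoothing Lemma needs an upper bound $D$ as input, but its output is small enough that the correct bound on $D$ follows at the same time.

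\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $n=H$, $m=0$ and $X_t=\xi_{t+1}+\dots+\xi_{t+H}$. These variables are identically distributed, which gives~\ref{S2}. The increments are $\zeta_t=\xi_{H+t}-\xi_t$. Expanding products as in Corollary~\ref{cor:clt}, we see that $\zeta$ is $k$-close to $(\xi^*_{H+t}-\xi^*_t)_{t\le H}$. Thus \ref{S1} holds with $\sigma^2=2\rho(1-\rho)$. Let $\mu$ and $\beta$ be as in Corollary~\ref{cor:clt}. The independent sequence $(\xi_j^*)$ also satisfies the hypotheses of the theorem, so Lemmas~\ref{lem:smooth} and~\ref{lem:l1} apply to $\beta$ as well as to~$\mu$.

(i) We may assume that $k\ge4000$. Let $K=\lfloor k/4000\rfloor$, and let $b_1$ be the least scale with $Kb_1^2>H$. Then $b_1\le2\sqrt H$. By \eqref{eq:telescope} with $b_0=1$ and Lemma~\ref{lem:l1},
\[
 \|\mu-\beta\|_1\le\|\phi_{b_1}*(\mu-\beta)\|_1+O(k^{-1/4}\log H).
\]
By Corollary~\ref{cor:clt}, the points $z$ with $|z-\rho H|\le k\sqrt H$ contribute $O(k^{3/2}e^{-k})$ to the norm on the right. By Lemma~\ref{lem:moments}(a) with $j=2$, each of $X$ and $B$ is further than $k\sqrt H/2$ from $\rho H$ with probability $O(k^{-2})$. Also $\sum_{|u|>k\sqrt H/2}|\phi_{b_1}(u)|=O(k^{-2})$. So the remaining points contribute $O(k^{-2})$, and (i) follows.

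(ii) Set $q=2\lceil\Lambda\rceil$, $K=\lfloor k/(4000q^2)\rfloor$ and $\eps=\Lambda^{11/4}k^{-1/4}\le c^{1/4}$. Then $q\ge\log k$, and $K\ge q$ if $c$ is small. Let $b_0$ be the largest scale not exceeding $\max\{1,ak^{-1/4}\}$, and let $b_1$ be the least scale with $b_1\ge b_0$ and $Kb_1^2>H$. Since $b_0\ge ak^{-1/4}/2$, we have
\begin{equation}\label{eq:b0}
 b_0/\sqrt H\ge e^{-\Lambda}\ge e^{-q}.
\end{equation}
In particular, there are $O(q)$ scales $b$ with $b_0\le b<b_1$.

Let $D$ be the least number such that $D\ge H^{-1/2}$ and $\mu(J),\beta(J)\le Db_0$ for every $b_0$-block~$J$. For $b\ge b_0$, every $b$-block is a disjoint union of $b_0$-blocks, and $D\ge e^{-q}/b$ by~\eqref{eq:b0}. So Lemma~\ref{lem:smooth} applies with this $D$ whenever $b_0\le b<b_1$. Combining it with \eqref{eq:telescope} and Corollary~\ref{cor:clt}, we get
\begin{equation}\label{eq:main}
 \|\phi_{b_0}*(\mu-\beta)\|_\infty\le e^{-k}\sqrt{k/H}+O\big(q\cdot q^{7/4}k^{-1/4}D\big)=O(\eps D).
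\end{equation}
Now $\|\beta\|_\infty=O(H^{-1/2})$, so \eqref{eq:main} and Lemma~\ref{lem:blocks}(a) give $D=O(H^{-1/2}+\eps D)$. The implied constant does not depend on~$c$. Taking $c$ small enough, we conclude that $D=O(H^{-1/2})$.

Finally, sum \eqref{eq:main} over~$I$. If $b_0=1$, this is the required estimate. Otherwise $b_0\le ak^{-1/4}\le a\eps$, and Lemma~\ref{lem:blocks}(b) gives
\[
 |\mu(I)-\beta(I)|=O(a\eps D+b_0D)=O(a\eps H^{-1/2}).\qedhere
\]
\end{proof}

\section{Character sums}\label{sec:char}

It remains to verify the hypotheses for characters. The only arithmetic input is the following standard consequence of Weil's bound.

\begin{lemma}\label{lem:corr}
Let $f\in\F_p[x]$ be nonconstant and squarefree, and let $\chi$ be a multiplicative character of order $d\ge2$. Suppose that $N\deg f<p$. Let $h_1<\dots<h_j$ lie in $[N]$, and let $e_1,\dots,e_j$ be positive integers. Then
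\[
 \frac1p\sum_{x\in\F_p}\prod_{i=1}^j\chi\big(f(x+h_i)\big)^{e_i}
\]
is within $j\deg f/\sqrt p$ of $1$ if $d$ divides every $e_i$, and within $j\deg f/\sqrt p$ of $0$ otherwise.
\end{lemma}
\begin{proof}
In the first case the product equals 1, except at no more than $j\deg f$ points where it vanishes. In the second case, let $i$ be least with $d\nmid e_i$. Consider a coset of $\F_p$ in $\overline{\F}_p$ that contains a root of~$f$. The roots in this coset divide a cycle of length $p$ into at most $\deg f$ gaps, so there is a root $\alpha$ such that none of $\alpha+1,\dots,\alpha+N$ is a root. The multiplicity of $\alpha-h_i$ as a root of $\prod_lf(x+h_l)^{e_l}$ is then congruent to $e_i$ modulo~$d$. Hence Theorem~\ref{thm:weil} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:llt} and~\ref{thm:wide}]
We work in slightly greater generality. Let $d\ge2$ divide $p-1$, let $f$ and $\chi$ be as in Lemma~\ref{lem:corr}, and allow constants to depend on $d$ and $\deg f$. For uniform $x\in\F_p$, let
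\[
 \xi_j=\frac1d\sum_{e=1}^d\chi\big(f(x+j)\big)^e
\]
be the indicator that $f(x+j)$ is a nonzero $d$th power. This sequence is stationary. We prove both theorems for $X=\xi_1+\dots+\xi_H$, with $\Bin(H,1/d)$ as the comparison law. The stated versions are the case $d=2$, $f(x)=x$.

We may assume that $\kappa$, and hence $p$, is larger than any given constant. Indeed, Theorem~\ref{thm:wide}(i) is trivial otherwise, and the hypotheses of the other two statements force this when $c$ is small. Let $k$ be the largest even integer with $(16H)^k\le p^{1/4}$, so that $k=\Theta(\kappa)$ and $k\le\kappa$. By Lemma~\ref{lem:corr} with $N=2H$, the left-hand side of \eqref{eq:hyp}, with $\rho=1/d$, is at most
\[
 k\deg f/\sqrt p\le p^{-1/4}\le(16H)^{-k}.
\]
Theorem~\ref{thm:wide} now follows from Theorem~\ref{thm:general}.

For Theorem~\ref{thm:llt}, suppose first that $k\ge4000H$. Then Corollary~\ref{cor:clt} with $b=1$ gives $\sqrt H\|\mu-\beta\|_\infty\le\sqrt k\,e^{-k}=O(\kappa^{-1/4})$, which is enough. Otherwise $\Lambda=\log(2k\sqrt H)=O(\log H)$, and so $\Lambda^{11}/k=O((\log H)^{12}/\log p)$. Theorem~\ref{thm:general}(ii) with $a=1$ gives the result.
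\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Taking $c$ small, we may assume that $p$ is large. Let $x$ be uniform in $[p]$, let $n=m^2\lceil\log p\rceil$, and put $X_t=W(x+t)$. Let $k$ be the largest even integer with $(8n)^k\le p^{1/4}$. Then $k=\Theta((\log p)/L)$ and $k\le\log p$.

The increments are $\zeta_t=\big(\frac{f(x+t)}p\big)$. By Lemma~\ref{lem:corr} they are $k$-close to independent uniform signs, so \ref{S1} holds with $\sigma^2=1$. Also $\dtv(X_t,X_0)\le n/p\le p^{-3/4}\le e^{-k}$, which is~\ref{S2}.

Let $\mu(z)=\Prb(X_0\equiv z\bmod m)$, let $D=\|\mu\|_\infty\ge1/m$, and let $q=2\lceil L\rceil$. Then $q\ge\log k$ and $D\ge e^{-q}$. Moreover $q^{11}/k=O(c^{12})$, and $kb^2\le n$ for $b<m$. So Lemma~\ref{lem:smooth} applies at each of the $O(q)$ scales $b<m$.

Let $b_1$ be the least scale with $b_1\ge m$. The function $\mu$ has period $m$ and mean $1/m$, and $\omega(b_1\theta)=0$ for $|\theta|\ge2\pi/m$. Hence $\phi_{b_1}*\mu$ is the constant~$1/m$, and \eqref{eq:telescope} gives
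\[
 \|\mu-1/m\|_\infty=O\big(q^{11/4}k^{-1/4}D\big)=O\big(L^3(\log p)^{-1/4}D\big).
\]
For small $c$ the right-hand side is at most $D/2$. Thus $D\le2/m$, and the theorem follows.
\end{proof}

\appendix

\section{Technical tools}

We state the form of Weil's bound that we use, and prove the routine facts about the kernels of Section~\ref{sec:clt}.

\begin{theorem}[Weil; see {\cite[Theorem 5.41]{LN}}]\label{thm:weil}
Let $\chi$ be a multiplicative character of $\F_p$ of order $d\ge2$. Suppose that $g\in\F_p[x]$ has $r$ distinct roots in $\overline{\F}_p$, at least one of which has multiplicity not divisible by~$d$. Then $\big|\sum_{x\in\F_p}\chi(g(x))\big|\le(r-1)\sqrt p$.
\end{theorem}

\begin{lemma}\label{lem:kernels}
For every scale $b$ we have $|\phi_b(u)|+|\psi_b(u)|=O(w_b(u)/b)$. Moreover, there is a function $\Psi_b\colon\Z\to\R$ such that
\[
 \Psi_b(u+1)-2\Psi_b(u)+\Psi_b(u-1)=\psi_b(u),
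\]
with $\Psi_b(u)=O(b)$ and $\Psi_b(u\pm1)-\Psi_b(u)=O(w_b(u))$.
\end{lemma}
\begin{proof}
Suppose that $G$ is smooth on $\R/2\pi\Z$, is supported on a set of measure $O(1/b)$, and satisfies $G^{(j)}=O(Ab^j)$ for $0\le j\le3$. The trivial bound and three integrations by parts show that its Fourier coefficients are $O(Aw_b(u)/b)$. This applies to $\widehat\phi_b$ and $\widehat\psi_b$ with $A=1$.

Define $\Psi_b$ by $\widehat\Psi_b(\theta)=\widehat\psi_b(\theta)/(2\cos\theta-2)$. It is real and has the required second difference. Since $|\theta|=\Theta(1/b)$ on the support of $\widehat\psi_b$, the observation above applies to $\widehat\Psi_b$ with $A=b^2$, and to $(e^{\pm i\theta}-1)\widehat\Psi_b$ with $A=b$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $\mu$ be a probability mass function on $\Z$, and let $b$ be a scale.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $b$-block $J$ satisfies $\mu(J)=O(b\|\phi_b*\mu\|_\infty)$.
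\item If $\mu(J)\le Db$ for every $b$-block $J$, then $|\mu(I)-(\phi_b*\mu)(I)|=O(Db)$ for every finite interval $I\subseteq\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel
\[
 F_b(u)=\frac1b\bigg(\frac{\sin(\pi u/2b)}{\pi u/2b}\bigg)^2
\]
is nonnegative, has $\|F_b\|_1=O(1)$, and is at least $4/(\pi^2b)$ for $|u|\le b$. Its Fourier transform is supported in $[-\pi/b,\pi/b]$, so $F_b=F_b*\phi_b$. For $z\in J$ we therefore have $\mu(J)=O(b\,(F_b*\mu)(z))=O(b\|\phi_b*\mu\|_\infty)$. This proves~(a).

For (b), note that $\phi_b$ is even and sums to~1. Thus the difference equals $\sum_z\mu(z)(1_I-\phi_b*1_I)(z)$. If $z$ is at distance $s$ from the nearer endpoint of $I$, then $|(1_I-\phi_b*1_I)(z)|\le\sum_{|u|\ge s}|\phi_b(u)|=O((1+s/b)^{-2})$. Summing over $b$-blocks gives $O(Db)$.
\end{proof}

\end{document}
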